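# Cutoff-Independent Pair and Spin-Exchange Tunneling at a Resonantly Interacting Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the pair- and spin-exchange tunneling vertices of three-dimensional fermions with zero-range interactions at a planar barrier, without expanding in the interaction. For every scattering length and every thin repulsive barrier, each vertex is the product of two one-body transmission lengths and a universal function. The pair vertex is a nonlocal kernel, which we give in closed form. It needs no counterterm because the pair amplitude vanishes at a wall with the exponent $s\simeq1.555$, a root of $s\sin(\pi s/2)=1$. We reduce the amplitudes at unitarity to single integrals, obtain the transmission of a dimer at its dissociation threshold, and derive the pair current of a dilute molecular gas.

*Introduction.—* Tunneling currents are among the most direct probes of correlated matter. When the particles interact strongly, the tunneling Hamiltonian used to interpret these currents must also transfer pairs and exchange spins. In an ultracold Fermi gas such terms should be calculable, since the barrier is known and the interaction is fixed by the scattering length $a$.

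Pair transfer by two successive one-body events is an old idea [1,2], and it has been applied to cold atoms with an empirical hopping constant [3,4]. Another approach treats the pair as a point boson [5]. Tajima, Oue, and Matsuo [6] instead started from the microscopic Hamiltonian. They obtained the pair and spin couplings $2g\,{\rm Re}[B_\uparrow B_\downarrow]$ and $2g\,{\rm Re}[B_\uparrow^*B_\downarrow]$, where $g$ is the bare coupling and $B_\sigma$ is the long-wavelength transmission amplitude.

Two difficulties remain. First, $g$ vanishes in the zero-range limit while matrix elements of $\psi_\downarrow\psi_\uparrow$ grow as $1/g$. The pair current therefore depends on the cutoff, which later work absorbed into a rescaled coupling [7]. Second, $B_\sigma(k)$ vanishes as $k\to0$ at a repulsive barrier, so its momentum dependence cannot be dropped. Related calculations have treated a three-dimensional dimer at a hard wall numerically [8], dimers in one dimension [9,10], and the pairing kernel of a half-space [11].

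Here we calculate the two-body tunneling vertices to all orders in the interaction. We first give a matrix element that is exact for any barrier width. We then show that for a thin barrier it depends on the barrier only through one measurable length per spin. The longer derivations follow the Conclusion. The two species have equal masses, and we set $\hbar=k_{\rm B}=m=1$.

*Real-space Hamiltonian.—* The model is

$$
H=\sum_\sigma\int d^3r\,\psi_\sigma^\dagger\Big[-\frac{\nabla^2}{2}+U_\sigma(z)\Big]\psi_\sigma+g\int d^3r\,\psi_\uparrow^\dagger\psi_\downarrow^\dagger\psi_\downarrow\psi_\uparrow ,
\tag{1}
$$

with $U_\sigma(z)=b^{-2}u_\sigma(z/b)$. The shapes $u_\sigma$ are bounded, nonnegative, nonzero, and supported in $[-1,1]$. They are otherwise arbitrary. The one-body transmission amplitude,

$$
B_\sigma(k)=-ik\ell_\sigma+O(k^2b^2),
\tag{2}
$$

defines a transmission length $\ell_\sigma\propto b$. We write $x=\max(|z|-b,0)$ for the distance from the barrier.

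Consider two atoms with total energy $E$ and total in-plane momentum $Q$, and put $\kappa^2=Q^2/4-E$. Let $\rho_\sigma(z,z';\tau)$ be the kernel of $\exp[-\tau(-\partial_z^2/2+U_\sigma)]$. Integration over the in-plane coordinates turns the two-particle bubble into $J/4\pi$, where

$$
J(z,z')=\int_0^\infty\frac{d\tau}{\tau}\,e^{-\kappa^2\tau}\rho_\uparrow(z,z';\tau)\,\rho_\downarrow(z,z';\tau).
\tag{3}
$$

A cutoff $\tau>\epsilon$ requires $4\pi/g=1/a-1/\sqrt{\pi\epsilon}$. As $\epsilon\to0$, the exact $T$ matrix $(1/g+J/4\pi)^{-1}$ becomes $-4\pi\Gamma$, with

$$
\Gamma=(N-1/a)^{-1},\qquad N=\sqrt{\kappa^2-\partial_z^2/4}+J_0-J .
\tag{4}
$$

The subscript 0 denotes $U_\sigma=0$. Thus $\Gamma$ is the propagator of the finite field $\Delta=g\psi_\downarrow\psi_\uparrow$, up to a constant factor. The reduction to an equation for the amplitude at contact is that of Skorniakov and Ter-Martirosian [12]. For $z>b$ and $z'<-b$,

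$$
\rho_\sigma=\int\frac{dk}{2\pi}\,B_\sigma(k)\,e^{ik(z-z')-k^2\tau/2},
\tag{5}
$$

so $J$ couples the two reservoirs through the full functions $B_\sigma(k)$.

We take $\kappa>0$ and $\kappa\ne1/a$. For $a>0$ this includes the dimer continuum below breakup, $\kappa<1/a$, where $\Gamma$ obeys outgoing boundary conditions. Brackets $\langle\cdot,\cdot\rangle$ denote integrals without complex conjugation.

Let $f_{\rm L,R}=\Gamma\eta_{\rm L,R}$ be the pair amplitudes produced by sources on the two sides. Integrating $f_{\rm L}Nf_{\rm R}-f_{\rm R}Nf_{\rm L}$ over $z>0$ and using the symmetry of $J$ gives $\langle\eta_{\rm R},\Gamma\eta_{\rm L}\rangle=M$, where

$$
M=\int_0^\infty\! dz\int_{-\infty}^0\! dz'\,J(z,z')\big[f_{\rm R}(z)f_{\rm L}(z')-f_{\rm L}(z)f_{\rm R}(z')\big].
\tag{6}
$$

This is a pair analogue of Bardeen's matrix element [13]. It is exact for every $a$ and $b$.

*Effective tunneling Hamiltonian.—* Let the subscript w denote the problem with hard walls at $z=\pm b$. The operator $\Gamma_{\rm w}$ then acts on the half-line $x>0$ and contains no information about the barrier. Let the sources be fixed, bounded, integrable functions of $x$ that vanish at least linearly at the walls. Our main result is that, as $b\to0$ at fixed $a$, $\kappa$, and $u_\sigma$,

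$$
\langle\eta_{\rm R},\Gamma\eta_{\rm L}\rangle=\ell_\uparrow\ell_\downarrow\,\langle\Gamma_{\rm w}\eta_{\rm R},\,\mathcal T\,\Gamma_{\rm w}\eta_{\rm L}\rangle+O(b^3).
\tag{7}
$$

The kernel $\mathcal T$ depends only on $X=x+x'$:

$$
\mathcal T(X)=\frac{\kappa^3K_3(2\kappa X)}{\pi X},
\tag{8}
$$

where $K_3$ is a modified Bessel function. Equivalently, the two hard-wall reservoirs are coupled by the energy-dependent vertex

$$
H_{\rm pair}=-\frac{\ell_\uparrow\ell_\downarrow}{4\pi}\sum_{\mathbf Q}\int_0^\infty\! dx\,dx'\,\Delta^\dagger_{{\rm R},\mathbf Q}(x)\,\mathcal T(x+x')\,\Delta_{{\rm L},\mathbf Q}(x')+{\rm h.c.}
\tag{9}
$$

This replaces the pair coupling of Ref. [6]. It contains neither a cutoff nor an adjustable constant.

It is not obvious that Eq. (9) has finite matrix elements. Since $\mathcal T\simeq1/(\pi X^4)$ at short distance, they diverge if the pair amplitude vanishes only linearly at the wall. In that case pair tunneling would require an independent coupling. The question is decided by the scale-invariant limit $\kappa=0$, in which

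$$
N_{\rm w}\,x^p=\lambda(p)\,x^{p-1},\qquad \lambda(p)=\frac{1-p\sin(\pi p/2)}{2\cos(\pi p/2)} .
\tag{10}
$$

The first positive zero of $\lambda$ is

$$
s\simeq1.555,\qquad s\sin(\pi s/2)=1,\qquad s\neq1 .
\tag{11}
$$

Pair amplitudes therefore start as $x^s$. A quadratic law was reported for the half-space pairing kernel of Ref. [11]. For the two-body kernel it is excluded by $\lambda(2)\neq0$.

The inequality $s>1$ makes Eq. (9) finite, and $s>3/2$ gives the error in Eq. (7). Pairs within a few barrier widths of the interface contribute only $O(b^{2\alpha})$, for any $\alpha<s$. Any local pair-tunneling term is consequently subleading.

We next consider spin exchange. An $\uparrow$ atom arrives from the left with normal momentum $k_1$ and leaves to the right with $k_3$. A $\downarrow$ atom arrives from the right with $k_2$ and leaves to the left with $k_4$. With $\xi_{ij}(x)=k_j\sin(k_ix)e^{ik_jx}$, the interaction-induced amplitude is

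$$
T_{\rm spin}=-16\pi\,\ell_\uparrow\ell_\downarrow\big[\langle\xi_{43},\Gamma_{\rm w}\xi_{12}\rangle+\langle\xi_{34},\Gamma_{\rm w}\xi_{21}\rangle\big]+o(b^2).
\tag{12}
$$

This holds for wave packets, at energies below threshold and at all nonreal $E$. The scattering amplitude is its boundary value on the real axis. At weak coupling $\Gamma_{\rm w}\simeq-a$, which recovers a vertex of the type found in Ref. [6], with $4\pi a$ in place of $g$. Equation (12) also holds at resonance.

At unitarity the remaining two-body problem can be solved:

$$
\Gamma_{\rm w}(x,x')=\frac{2}{\pi^2}\int_0^\infty\! d\nu\,\frac{\nu\sinh\pi\nu}{\lambda(i\nu)}\,K_{i\nu}(2\kappa x)K_{i\nu}(2\kappa x').
\tag{13}
$$

With $A_x(\nu)=\nu K_{i\nu}(2\kappa x)/\lambda(i\nu)$, the propagator across the barrier in Eq. (7) has the kernel

$$
\frac{\ell_\uparrow\ell_\downarrow\kappa^2}{6\pi^2}\int_{-\infty}^\infty\! d\nu\,\big[A_x(\nu)A_{x'}(\nu)+2A_x(\nu+i)A_{x'}(\nu-i)\big].
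\tag{14}
$$

Equation (12) likewise reduces to single integrals, given in Eq. (22).

*Tunneling currents.—* For $a>0$, a dimer with normal momentum $q$ has $\kappa^2=a^{-2}-q^2/4$. Let $f_{\rm L,R}$ now be the solutions of $Nf=f/a$ incident from the two sides. The bilinear form (6) is then independent of the position of the dividing plane.

Far to the right, $f_{\rm L}=t_{\rm d}e^{iqz}$, and the incident part of $f_{\rm R}$ is $e^{-iqz}$. Hence

$$
M=-2it_{\rm d}\int_0^\infty yJ_0(y)\sin qy\,dy=-it_{\rm d}\,\partial_q\sqrt{\kappa^2+q^2/4}=-\frac{iqa}{4}\,t_{\rm d}.
$$

Let $F$ solve $N_{\rm w}F=F/a$, with $F\to\sin(qx+\delta)$ at large $x$. The hard-wall scattering state is $-2ie^{i\delta}F$, and the proof of Eq. (7) gives

$$
t_{\rm d}=-\frac{16i\,e^{2i\delta}}{qa}\,\ell_\uparrow\ell_\downarrow\,\langle F,\mathcal TF\rangle+O(b^3).
\tag{15}
$$

The form $\langle F,\mathcal TF\rangle$ is strictly positive by Eq. (23). A dimer thus crosses a thin barrier at second order in $b$, whereas a point boson would cross at first order.

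At the dissociation threshold $q=2/a$, the coefficient in Eq. (15) can be found exactly. Writing $S=\sinh(\pi\nu/2)$ and $c=\cosh(\pi\nu/2)$, we obtain

$$
|t_{\rm d}|=C_*\frac{\ell_\uparrow\ell_\downarrow}{a^2},\qquad
C_*=\frac43\int_0^\infty\frac{(1+\nu^2)\,\nu S\,d\nu}{(1+\nu S)\,[(c-1)^2+\nu^2c^2]}\simeq1.121 .
\tag{16}
$$

This amplitude is 12% larger than the product of the amplitudes of two free atoms moving at the same velocity.

For $qa\ll1$ we have $F\simeq qF_0$, where $F_0\to x-a_{\rm R}$. Reference [8] found the reflection length $a_{\rm R}=0.279(8)a$ numerically. Equation (15) becomes

$$
t_{\rm d}=-iq\ell_{\rm d},\qquad \ell_{\rm d}=C\,\frac{\ell_\uparrow\ell_\downarrow}{a},\qquad C=16\langle F_0,\mathcal TF_0\rangle .
\tag{17}
$$

Here $C$ is a positive universal number, which we have not evaluated. As long as $b\ll a$, stronger binding increases $\ell_{\rm d}$.

Consider now the normal molecular gas with $k_{\rm F}a\to0$ and $T\ll a^{-2}$. We neglect dimer–dimer interactions, so that dimers meet the barrier independently. With the fugacity $y=e^{(2\mu+a^{-2})/T}$ and Bose distributions $n_{\rm L,R}$, the Landauer formula gives the atom current per unit area

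$$
I_{\rm pair}=2\int_{q_z>0}\frac{d^3q}{(2\pi)^3}\frac{q_z}{2}|t_{\rm d}|^2(n_{\rm L}-n_{\rm R})
=\frac{4\ell_{\rm d}^2}{\pi^2}\big[T_{\rm L}^3{\rm Li}_3(y_{\rm L})-T_{\rm R}^3{\rm Li}_3(y_{\rm R})\big].
\tag{18}
$$

The conductance $\mathcal G=\partial I_{\rm pair}/\partial\mu_{\rm L}$ and Seebeck coefficient $\mathcal S=\partial I_{\rm pair}/\partial T_{\rm L}$, defined as in Ref. [6], therefore satisfy

$$
\mathcal G=\frac{8\ell_{\rm d}^2T^2}{\pi^2}{\rm Li}_2(y),\qquad
\frac{\mathcal G}{\mathcal S}=\frac{2\,{\rm Li}_2(y)}{3\,{\rm Li}_3(y)-\ln y\,{\rm Li}_2(y)} .
\tag{19}
$$

The ratio is independent of $C$. It rises monotonically on cooling and reaches $2\zeta(2)/[3\zeta(3)]\simeq0.912$ at the condensation temperature. The strong enhancement obtained in Ref. [6] with a constant coupling is absent here, because the factor $|t_{\rm d}|^2\propto q_z^2$ suppresses the slow dimers.

*Conclusion.—* At a thin planar barrier, the pair and spin-exchange vertices of zero-range fermions are fixed by $a$, $\ell_\uparrow$, and $\ell_\downarrow$. This follows from the boundary exponent $s\simeq1.555$, which makes the second-order vertex finite and local pair tunneling subleading. The results assume an interaction range much smaller than $b$. They are two-body results, and we have used them for a many-body current only in the dilute molecular limit. Medium corrections in the degenerate unitary gas remain to be calculated.

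## Hard-wall exponent and the unitary limit

On a half-line, $\rho_{\rm w}=\rho_0(x-x')-\rho_0(x+x')$, with $\rho_0(x)=e^{-x^2/2\tau}/\sqrt{2\pi\tau}$. At $\kappa=0$, Eq. (3) gives

$$
J_{\rm w}=\frac1{2\pi}\Big[\frac1{(x-x')^2}-\frac2{x^2+x'^2}+\frac1{(x+x')^2}\Big]>0,
\tag{20}
$$

and $N_{\rm w}$ is the finite-part integral operator with kernel $-J_{\rm w}$. For $|p|<1$,

$$
{\rm f.p.}\!\int_0^\infty\!\frac{t^p\,dt}{(1-t)^2}=-\pi p\cot\pi p,\qquad
\int_0^\infty\!\frac{t^p\,dt}{1+t^2}=\frac{\pi}{2\cos(\pi p/2)},\qquad
\int_0^\infty\!\frac{t^p\,dt}{(1+t)^2}=\frac{\pi p}{\sin\pi p}.
$$

These integrals give Eq. (10). The result extends to $|{\rm Re}\,p|<3$, where the combined integral converges.

Positivity of $J_{\rm w}$ shows that the even function $\lambda$ is concave for real $p$, and that ${\rm Re}\,\lambda(p+i\nu)\ge\lambda(p)$. We have

$$
\lambda(0)=\tfrac12,\qquad\lambda(1)=\tfrac1\pi,\qquad\lambda(\tfrac32)=\tfrac34-\tfrac1{\sqrt2}>0,\qquad\lambda(2)=-\tfrac12 .
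$$

Hence $3/2<s<2$, and $\lambda$ has no zeros in $|{\rm Re}\,p|<s$.

For $\kappa>0$ we use Efimov's separation of variables [14], which Tan applied to two atoms near a mirror [15]. After the in-plane center of mass is removed, the configuration space is a four-dimensional cone. Its hyperradius $R$ equals $\sqrt2x$ at contact.

The wave function generated by $x^p$ at $\kappa=0$ is $R^{p-1}$ times an angular function. Replacing $R^p$ by $K_p(\sqrt2\kappa R)$ gives a solution at energy $-\kappa^2$. The ratio of the regular and singular parts at contact, which is $-N_{\rm w}f/f$, is unchanged. Therefore

$$
N_{\rm w}K_{i\nu}(2\kappa x)=\frac{\lambda(i\nu)}{x}K_{i\nu}(2\kappa x).
\tag{21}
$$

Equation (13) now follows from the Kontorovich–Lebedev completeness relation

$$
\frac{2}{\pi^2}\int_0^\infty \nu\sinh\pi\nu\,K_{i\nu}(2\kappa x)K_{i\nu}(2\kappa x')\,d\nu=x\,\delta(x-x').
$$

Put $e_\theta(x)=e^{-2\kappa x\cosh\theta}$. The Laplace transform $\langle e_\theta,K_{i\nu}\rangle=\pi\sin\nu\theta/(2\kappa\sinh\theta\sinh\pi\nu)$ and the value $\lambda(i\nu)=(1+\nu S)/2c$ give, at unitarity,

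$$
\langle e_\theta,\Gamma_{\rm w}e_{\theta'}\rangle=\frac{1}{2\kappa^2\sinh\theta\sinh\theta'}\int_0^\infty\frac{\nu\sin\nu\theta\,\sin\nu\theta'}{S\,(1+\nu S)}\,d\nu .
\tag{22}
$$

Each $\xi_{ij}$ is a sum of two such exponentials, continued to $2\kappa\cosh\theta=-i(k_j\pm k_i)$. Thus Eq. (22) evaluates Eq. (12).

The integral representation of $K_3$ gives

$$
\mathcal T(x+x')=\frac{2\kappa^4}{3\pi}\int_0^\infty d\theta\,\sinh^2\theta\,(1+2\cosh2\theta)\,e_\theta(x)e_\theta(x').
\tag{23}
$$

By Eq. (13), $\Gamma_{\rm w}e_\theta=Y_x(\theta)/(\pi\kappa\sinh\theta)$, where $Y_x(\theta)=\int_0^\infty A_x(\nu)\sin\nu\theta\,d\nu$. Therefore

$$
(\Gamma_{\rm w}\mathcal T\Gamma_{\rm w})(x,x')=\frac{\kappa^2}{3\pi^3}\int_{-\infty}^\infty(1+2e^{2\theta})\,Y_xY_{x'}\,d\theta .
$$

Multiplication of $Y_x$ by $e^\theta$ shifts $\nu$ by $i$. No pole is crossed, because $s>1$. Parseval's formula then gives Eq. (14).

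## Thin-barrier limit of the tunneling vertices

Fix $3/2<\alpha<s$ and put $r=|z|+b$. The symbol $\lesssim$ hides constants independent of $b$. We set $J_{\rm w}=0$ unless both points lie outside the barrier on the same side, and define $\delta J=J-J_{\rm w}\ge0$.

*Kernel bounds.* Take $z'>b$; the case $z'<-b$ is analogous. Let $\varphi_k$ be the one-body scattering state incident from the right, and let $z_*$ be the point of $[-b,b]$ nearest to $z$. The spectral representation of $\rho_\sigma$ gives

$$
h_\sigma\equiv\rho_\sigma-\rho_{\rm w}=\int\frac{dk}{2\pi}\,\Phi(k)\,e^{ikX-k^2\tau/2},\qquad \Phi(k)=e^{ikb}\varphi_k(z_*).
$$

A repulsive barrier has neither a bound state nor a zero-energy resonance. Hence $\Phi$ is bounded and analytic for ${\rm Im}\,k\ge0$ and vanishes at $k=0$. By scaling, $|\Phi|\lesssim\min(1,|k|b)$. Moving the contour to ${\rm Im}\,k=X/\tau$ yields

$$
0\le h_\sigma\lesssim\min\Big\{1,\frac{b(X+\sqrt\tau)}{\tau}\Big\}\rho_0(X).
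$$

We also have $\rho_{\rm w}\lesssim\tau^{-1/2}\min(1,xx'/\tau)$. Inserting these bounds in Eq. (3) gives

$$
\delta J\lesssim e^{-\kappa X}\Big[\frac{b\,xx'}{X^4(X+b)}+\frac{b^2}{X^2(X+b)^2}\Big].
\tag{24}
$$

The first term occurs only for points on the same side.

For points on opposite sides, $\Phi=B_\sigma e^{2ikb}=-ik\ell_\sigma+O(k^2b^2)$. The leading part of $h_\sigma$ is then $\ell_\sigma(X/\tau)\rho_0(X)$, and the same contour shift bounds the remainder. The $\tau$ integral gives Eq. (8), with

$$
J=\ell_\uparrow\ell_\downarrow\,\mathcal T(X)+O(b^3X^{-5}e^{-\kappa X}).
\tag{25}
$$

*Comparison functions.* We can write

$$
Nf(z)=w(z)f(z)+{\rm p.v.}\!\int J(z,z')\,[f(z)-f(z')]\,dz',\qquad w=\kappa+\int(J_0-J)\,dz'>0 .
$$

Since $J\ge0$, the maximum principle holds: if $Nv\ge|Nf|$ on an interval and $v\ge|f|$ outside it, then $v\ge|f|$ everywhere. The same is true of $N_{\rm w}$. Moreover, for $v\ge0$ the function $Nv$ increases with $\kappa$, by Eq. (3). It therefore suffices to construct comparison functions at $\kappa=0$.

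For the wall, Eq. (10) provides $v=x^p$. Thus:

(A) If $0<p<s$, $f$ is a bounded hard-wall amplitude, and $|N_{\rm w}f|\lesssim x^{p-1}$ for $x<1$, then $|f|\lesssim x^p$.

For the barrier, take $0<\beta<1$, $v_0=(z^2+b^2)^{\beta/2}$, and $v=v_0+Lb^\beta$.

Equation (24) shows that $J\to J_{\rm w}$ pointwise as $b\to0$. Fatou's lemma, applied to $(J_0-J)v_0$, together with scaling, gives $Nv_0\ge\frac12\lambda(\beta)|z|^{\beta-1}$ for $|z|\ge L'b$ when $L'$ is large.

For $|z|\le L'b$ we have $Nv_0\ge N_0v_0\gtrsim-b^{\beta-1}$, while $N1=w\gtrsim1/b$. For large $L$, therefore, $Nv\gtrsim r^{\beta-1}$ everywhere. Thus:

(B) If $|f|\lesssim\varepsilon$ everywhere and $|Nf|\lesssim\varepsilon r^{\beta-1}$ for $|z|<1$, then $|f|\lesssim\varepsilon r^\beta$.

*Convergence of the pair amplitudes.* Let $f$ be a sourced solution or a dimer scattering state, and let $f^{\rm w}$ be its hard-wall counterpart.

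The hard-wall problem has no bound state. Such a state would exert zero net force on the wall. Its normal derivative would then vanish there, and it would vanish identically by unique continuation. Flux conservation and the Fredholm alternative consequently make $\Gamma_{\rm w}$ a bounded map from $L^1\cap L^\infty$ to $L^\infty$.

We apply (A) to $N_{\rm w}f^{\rm w}=\eta+f^{\rm w}/a$, first with $p=1$ and then with $p=\alpha$. Together with Eq. (24), this gives

$$
|f^{\rm w}|\lesssim\min(x,1)^\alpha,\qquad |\delta J\,f^{\rm w}|\lesssim b\,r^{\alpha-2}e^{-\kappa x/2}.
\tag{26}
$$

The last function is $O(b)$ in both $L^1$ and $L^2$, because $\alpha>3/2$.

Let $G=N^{-1}$. Its kernel obeys $0\le G_{\rm w}\le G\le G_0=(2/\pi)K_0(2\kappa|z-z'|)$. Hence $G$ maps $L^1\cap L^2$ into $L^1\cap L^\infty$, uniformly in $b$. The resolvent identity reads

$$
(G-G_{\rm w})1=G\big(\delta J\,G_{\rm w}1+1_{|z|<b}\big).
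$$

By (A), $G_{\rm w}1\lesssim\min(x,1)$. Equation (24) and $\delta J\le J_0\lesssim(z-z')^{-2}$ then bound $\delta J\,G_{\rm w}1$ by $(b/r)e^{-\kappa x/2}$, apart from logarithmic singularities at $z=\pm b$. The bracket thus tends to zero in $L^1$ and $L^2$. Since $G-G_{\rm w}$ has a positive kernel, its norm from $L^\infty$ to $L^1\cap L^\infty$ tends to zero.

The difference $d=f-f^{\rm w}$ is outgoing and satisfies $(N-1/a)d=\delta J\,f^{\rm w}$. Equivalently,

$$
d=\Big(1+\frac{\Gamma_{\rm w}}a\Big)\Big[G\,\delta J\,f^{\rm w}+\frac{(G-G_{\rm w})\,d}{a}\Big].
$$

For small $b$ this is a contraction in $L^\infty$, so $|d|\lesssim b$. Statement (B) with $\beta=\alpha-1$ improves the bound to

$$
|f-f^{\rm w}|\lesssim b\,r^{\alpha-1}.
\tag{27}
$$

*Pair matrix element.* We split Eq. (6) according to $Z=|z|+|z'|$.

For $Z>4b$, Eq. (24) gives $J\lesssim b^2Z^{-4}e^{-\kappa Z/2}$. By Eqs. (26) and (27), the bracket in Eq. (6) equals $f^{\rm w}_{\rm R}(z)f^{\rm w}_{\rm L}(z')+O(bZ^{2\alpha-1})$. We also replace $J$ using Eq. (25). The total error is at most a constant times

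$$
b^3\int_{4b}^\infty Z^{2\alpha-4}e^{-\kappa Z/2}\,dZ=O(b^3).
$$

For $Z<4b$, let $f_1$ be the restriction of $f$ to $|z|<8b$, so that $|f_1|\lesssim b^\alpha$. On $|z|<6b$,

$$
N_0f_1=\eta+f/a+J(f-f_1)-(J_0-J)f_1=O(b^{\alpha-1}).
$$

Here we used $J\lesssim b^2/z'^4$ for $|z'|>8b$. We also used $\int(J_0-J)\,dz'\lesssim1/b$, which follows from $\rho_\sigma\ge e^{-\tau\max U_\sigma}\rho_0$.

The interior estimate for the half-Laplacian [16] states that if $v$ is bounded on $\mathbb R$ and $(-\partial^2)^{1/2}v$ is bounded on an interval, then these two bounds control the $C^{1/2}$ norm of $v$ on any smaller interval. The operator $N_0$ differs from $\frac12(-\partial^2)^{1/2}$ by a bounded operator. After rescaling we obtain

$$
|f(z)-f(z')|\lesssim b^\alpha\big(|z-z'|/b\big)^{1/2}.
$$

The bracket in Eq. (6) vanishes at $z=z'$, so it is $O(b^{2\alpha-1/2}|z-z'|^{1/2})$. Since $J\lesssim(z-z')^{-2}$, this region contributes $O(b^{2\alpha})$. So does the corresponding part of $\ell_\uparrow\ell_\downarrow\langle f^{\rm w}_{\rm R},\mathcal Tf^{\rm w}_{\rm L}\rangle$.

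Because $2\alpha>3$, Eqs. (7) and (15) follow.

*Spin exchange.* The exact interaction-induced amplitude is $-4\pi\langle\chi',\Gamma\chi\rangle$. Here $\chi$ is the product of the two initial one-body scattering states at equal positions, and $\chi'$ is the same product for the time-reversed final states.

A scattering state equals $-2i\sin kx+O(b)$ on its incident side, $-ik\ell_\sigma e^{ikx}+O(b^2)$ on the far side, and $O(b)$ inside the barrier. Up to $O(b^2)$, the values on the left and right are therefore

$$
\chi=(-2\ell_\downarrow\xi_{12},\,-2\ell_\uparrow\xi_{21}),\qquad
\chi'=(-2\ell_\uparrow\xi_{43},\,-2\ell_\downarrow\xi_{34}).
$$

The row sums of the symmetric positive kernel $G-G_{\rm w}$ tend to zero uniformly. By Schur's test, $G\to G_{\rm w}$ in $L^2$ operator norm, and so $\Gamma\to\Gamma_{\rm w}$ below threshold. This gives Eq. (12) for wave packets. The diagonal matrix elements of $\Gamma$ are Stieltjes functions of $E$, so Vitali's theorem extends the convergence to all nonreal $E$.

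## Dimer transmission at the dissociation threshold

Set $a=1$, $\kappa=0$, and $q=2$. We reduce the problem to a first-order difference equation, as was done for three bosons at zero energy [17].

At large $x$, the image terms in Eq. (20) add a smooth, nonoscillating correction $O(x^{-2})$ to $\sin(2x+\delta)$. The Mellin transform

$$
\tilde F(p)=\int_0^\infty F(x)\,x^{-p-1}\,dx
$$

therefore continues analytically to $-2<{\rm Re}\,p<s$. By Eq. (10), the equation $N_{\rm w}F=F$ becomes

$$
\lambda(p)\tilde F(p)=\tilde F(p-1).
\tag{28}
$$

Define $P(p)=\tilde F(p)\tilde F(-1-p)$. Since $\lambda$ is even, Eq. (28) gives $P(p-1)=P(p)$. The function $P$ is analytic in a strip wider than its period, so it is entire.

At large $|{\rm Im}\,p|$, the transform is governed by the oscillating tail of $F$:

$$
\tilde F(p)\simeq2^p\,\Gamma_{\!E}(-p)\sin(\delta-\pi p/2),
$$

where $\Gamma_{\!E}$ is Euler's gamma function. Hence

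$$
P(p)\simeq\frac\pi4\,\frac{\sin\pi p-\sin2\delta}{\sin\pi p}\to\frac\pi4 .
$$

Liouville's theorem gives $P\equiv\pi/4$. Three applications of Eq. (28) now determine the modulus of the transform without knowledge of $\delta$:

$$
|\tilde F(1+i\nu)|^2=\frac{\pi}{4\,\lambda(i\nu)\,|\lambda(1+i\nu)|^2},\qquad
|\lambda(1+i\nu)|^2=\frac{(c-1)^2+\nu^2c^2}{4S^2}.
\tag{29}
$$

At $\kappa=0$ the kernel is $\mathcal T=1/(\pi X^4)$. Its Mellin–Barnes representation, with $|\Gamma_{\!E}(2+i\nu)|^2=\pi\nu(1+\nu^2)/(2Sc)$, yields

$$
\langle F,\mathcal TF\rangle=\frac1{12\pi^2}\int_{-\infty}^\infty|\Gamma_{\!E}(2+i\nu)|^2\,|\tilde F(1+i\nu)|^2\,d\nu
=\frac16\int_0^\infty\frac{(1+\nu^2)\,\nu S\,d\nu}{(1+\nu S)[(c-1)^2+\nu^2c^2]} .
$$

Substitution in Eq. (15) gives Eq. (16).

At $\nu=0,\frac14,\dots,2$ the last integrand takes the values 1.5708, 1.2346, 0.6958, 0.3438, 0.1626, 0.0757, 0.0350, 0.0161, and 0.0074. It then falls by a factor of about 0.46 per step. The integrand is even and analytic for $|{\rm Im}\,\nu|<s-1$, so the trapezoidal rule converges exponentially. It gives 0.8406 for the integral, and hence $C_*\simeq1.121$.

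## References

[1] J. R. Schrieffer and J. W. Wilkins, Phys. Rev. Lett. **10**, 17 (1963).

[2] D. J. Scalapino, Phys. Rev. Lett. **24**, 1052 (1970).

[3] S. Uchino and M. Ueda, Phys. Rev. Lett. **118**, 105303 (2017).

[4] K. Furutani and Y. Ohashi, J. Low Temp. Phys. **201**, 49 (2020).

[5] M. Zaccanti and W. Zwerger, Phys. Rev. A **100**, 063601 (2019).

[6] H. Tajima, D. Oue, and M. Matsuo, Phys. Rev. A **106**, 033310 (2022); arXiv:2110.11701.

[7] H. Tajima, D. Oue, M. Matsuo, and T. Kato, arXiv:2202.03873.

[8] D. Lee and M. Pine, arXiv:1008.5187.

[9] N. Shypka, O. Hryhorchak, and V. Pastukhov, arXiv:2510.11932.

[10] X. Zhang and S. Tan, arXiv:2601.04662.

[11] K. R. Patton and D. E. Sheehy, arXiv:2607.29620.

[12] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[13] J. Bardeen, Phys. Rev. Lett. **6**, 57 (1961).

[14] V. Efimov, Phys. Lett. B **33**, 563 (1970).

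[15] S. Tan, Phys. Rev. Lett. **109**, 020401 (2012); arXiv:1201.6014.

[16] X. Ros-Oton and J. Serra, J. Math. Pures Appl. **101**, 275 (2014), Sec. 2.

[17] C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).
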